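\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\OO{{\cal O}}
\def\DD{{\cal D}}
\def\oD{{\cal D}^{\circ}}
\def\mm{{\mathfrak m}}
\def\nn{{\underline n}}
\def\nuu{{\underline\nu}}
\def\ww{{\underline w}}
\def\1{{\underline 1}}
\def\Sym{{\bf S}}
\DeclareMathOperator{\ini}{in}

\newtheorem{theorem}{Theorem}
\newtheorem{statement}{Statement}
\newenvironment{definition}
{\smallskip\noindent{\bf Definition\/}:}{\smallskip\par}
\newenvironment{example}
{\smallskip\noindent{\bf Example\/}.}{\smallskip\par}
\newenvironment{remark}
{\smallskip\noindent{\bf Remark\/}.}{\smallskip\par}
\newenvironment{proof}[1][Proof]
{\noindent{\bf #1\/}.}{{ $\Box$}\smallskip\par}

\title{Equivariant Poincar\'e series of plane valuations via a $\C^*$-action
\footnote{Math. Subject Class. 14B05, 13A18, 16W22.
Keywords: Poincar\'e series, plane valuations, finite groups, torus actions.}}
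\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Campillo--Delgado--Gusein-Zade product formula
(in its corrected form, with symmetric powers) for the equivariant Poincar\'e
series of divisorial and curve valuations on the plane. A single $\C^*$-action
on jets of functions cancels everything except the products of curvettes,
and these are counted by the binomial theorem.
\end{abstract}

\section*{Introduction}

For valuations on a germ with an action of a finite group $G$, Campillo,
Delgado and Gusein-Zade \cite{RMC} defined a Poincar\'e series with values in
a Grothendieck ring of $G$-sets with weights and characters. Their main result
expresses it, for divisorial and for curve valuations on $\OO_{\C^2,0}$, as a
product $\prod(1-T_\Xi)^{-\chi(\Xi)}$ over the strata of a resolution. If
$(1-T)^{-1}$ means the inverse of $1-T$ in the ring, this formula is false: see
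the example in Section~\ref{sec2}. One has to read $(1-T)^{-1}$ as the sum of
the \emph{symmetric} powers of $T$. The correction is due to the same authors
\cite{zeta}, who also allow collections containing valuations of both kinds.

The proofs in \cite{RMC} and \cite{zeta} follow the scheme of \cite{IJM}. For
each order of truncation, the resolution is blown up further until the relevant
curves avoid its nodes, and one checks that the product does not change. The
space of functions is then mapped to a space of divisors, and the
infinite-dimensional fibres are analysed with the help of an equivariant family
of curvettes. Finally the integral is transferred to a second space of divisors
and evaluated there.

Here we prove the corrected formula, for all finite groups and for both kinds
of valuations at once, without changing the resolution and without these
intermediate spaces. The strict transform of a function cuts the resolution
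tree at the nodes through which it passes. We multiply by $\lambda$ the initial
forms of the function on the piece containing the first exceptional component.
This gives a $\C^*$-action on jets which commutes with $G$, and its fixed
points are the monomials in curvettes. The proof uses only the basic properties
of blow-ups, and the additivity and the Fubini formula for the Euler
characteristic of constructible sets.

Several ingredients are borrowed. The comparison of two functions through their
ratio on the exceptional divisor and the cancellation of $\C^*$-families are
used in \cite{RMC}. Our final count is a shortened form of the one in
\cite{zeta}. Collections of initial forms are the elements of the extended
semigroup, see \cite{motivic}. In the absence of a group, curves through the
nodes of a fixed resolution are taken into account in the computations of
motivic series in \cite{motivic}, \cite{Nemethi} and \cite[Section~2]{NN}. Our
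contribution is the $G$-equivariant action, which disposes of these curves and
of the terms of higher order in one step.

\section{$(G,r)$-sets and the Poincar\'e series}\label{sec1}

A $(G,r)$-{\it set} \cite{RMC} is a $G$-set $X$ with a weight function
$\ww:X\to\Z^r_{\ge0}$, not necessarily invariant, and with characters of the
isotropy subgroups $G_x$, compatible with conjugation. Only finitely many points
may have weight below any given bound. It is convenient to regard the points of
$X$ as complex lines $\ell_x$ permuted linearly by $G$, the character at $x$
being the action of $G_x$ on $\ell_x$.

The sum of two $(G,r)$-sets is their disjoint union. Their product consists of
the lines $\ell_x\otimes\ell_y$ with the weights $\ww(x)+\ww(y)$. An element of
the resulting Grothendieck ring $K_0((G,r)\mbox{-sets})$ is determined by the
multiplicities with which the transitive $(G,r)$-sets occur in it.

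\begin{definition} (cf.\ \cite{zeta})
Let $T$ be a finite $(G,r)$-set with non-zero weights. Its {\it symmetric power}
$S^kT$ consists of the monomial lines $\ell_{x_1}\cdots\ell_{x_k}$ in the
symmetric algebra of $\bigoplus_x\ell_x$, with the weights
$\ww(x_1)+\dots+\ww(x_k)$. We put
$$
\Sym(T)=1+T+S^2T+S^3T+\cdots .
$$
\end{definition}

Since the weights of $\Sym(T)-1$ are non-zero, every power series in
$\Sym(T)-1$ with integer coefficients makes sense. In particular $\Sym(T)$ is
invertible. If $T$ is a single point, then $\Sym(T)$ is the inverse of $1-T$.

Let $G$ act linearly on $\C^2$, and on $\OO=\OO_{\C^2,0}$ by
$a^*f=f\circ a^{-1}$. Let $\mm\subset\OO$ be the maximal ideal. Let each of
$v_1,\dots,v_r$ ($r\ge1$) be either a divisorial valuation (the order of
vanishing along an exceptional component over the origin) or a curve valuation
(the order on the normalization of a branch $C_i$). For $f\in\OO$, the lines
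$\C g$, where $g=a^*f$, $a\in G$, with the weights $(v_1(g),\dots,v_r(g))$ form
a transitive $(G,r)$-set $T_f$. If one of these weights is infinite, one puts
$T_f=0$.

\begin{definition} (\cite{RMC})
The {\it equivariant Poincar\'e series} is
$P^G_{\{v_i\}}=\int_{\P\OO/G}T_f\,d\chi$. That is, a transitive $(G,r)$-set $A$
occurs in it with the multiplicity $\chi(U_A/G)$, where
$$
U_A=\{f\in\P(\OO/\mm^N):\ T_f\cong A\}
$$
and $N$ is large with respect to $A$.
\end{definition}

Here the isotropy subgroups and the characters are those of the jets, so $U_A$
is constructible. This agrees with the measure specified in
\cite[Section~1]{zeta}, because a jet on which a subgroup acts by a character
lifts, by averaging, to a germ with the same property. Independence of $N$ will
also follow from the proof below.

\section{The product formula for valuations on $\OO_{\C^2,0}$}\label{sec2}

Let $C$ be the union of the origin and of all $G$-translates of the branches
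$C_i$ (if there are any). Let $\pi:({\cal X},\DD)\to(\C^2,0)$ be a $G$-resolution
of the collection, cf.\ \cite[Section~2]{zeta}: a non-empty $G$-invariant
sequence of point blow-ups such that $\DD=\pi^{-1}(0)$ contains the components
defining the divisorial $v_i$, and
$$
\Delta=\pi^{-1}(C)=\bigcup_{\sigma\in\Gamma}E_\sigma
$$
has normal crossings. The compact components $E_\sigma$ are the projective lines
forming $\DD$. The others are germs of smooth curves transversal to $\DD$. Each
component defines a divisorial or a curve valuation $\nu_\sigma$ respectively,
and the $v_i$ are among them. Put $\nuu=(\nu_\sigma)_{\sigma\in\Gamma}$. The
dual graph of $\Delta$ is a tree whose edges are the nodes of $\Delta$. It has a
$G$-invariant vertex, the {\it root}, given by the first blow-up.

For a germ $f$ with $\nuu(f)$ finite, the divisor of $f\circ\pi$ is $Z+F$, where
$Z=\sum_{E_\sigma\subset\DD}\nu_\sigma(f)E_\sigma$ and $F$ is the strict
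transform, taken with multiplicities. The intersection number
$(Z+F)\cdot E_\sigma$ equals $0$ if $E_\sigma$ is compact, and $\nu_\sigma(f)$
otherwise. The intersection matrix of $\DD$ is non-degenerate, hence
\begin{equation}\label{values}
\mbox{the numbers $F\cdot E_\sigma$, $\sigma\in\Gamma$, determine $\nuu(f)$.}
\end{equation}

Let $\oD$ be $\DD$ without the nodes of $\Delta$, and let $p:\oD\to\oD/G$ be the
quotient map. Fix a finite partition of $\oD/G$ into connected constructible
strata $\Xi$, over each of which the conjugacy class of $G_x$ is constant. For
$x\in\oD$ take a smooth $G_x$-invariant curve transversal to $\DD$ at $x$. Its
image in $\C^2$, a {\it curvette}, has (by averaging) an equation $h_x$ spanning
a $G_x$-invariant line. The isotropy subgroup of this line is exactly $G_x$.

The $(G,r)$-set $T_{h_x}$ depends only on the stratum $\Xi$ containing $p(x)$,
and is denoted by $T_\Xi$. Indeed, by (\ref{values}) its weights depend only on
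the component $E_\sigma$ containing $x$. The group $G_x$ is locally constant on
$p^{-1}(\Xi)$, since nearby isotropy subgroups lie in it and have the same order.
Finally, $h_x\circ\pi=u^mw$ in coordinates at $x$ with $G_x$-invariant axes,
where $m=\nu_\sigma(h_x)$. So the character of $h_x$ is determined by $m$ and by
the characters of the normal and tangent lines to $\DD$ at $x$, which are locally
constant on $p^{-1}(\Xi)$ as well.

\begin{theorem}\label{main}
In the ring $K_0((G,r)\mbox{\rm -sets})$ one has
\begin{equation}\label{formula}
P^G_{\{v_i\}}=\prod_\Xi\Sym(T_\Xi)^{\chi(\Xi)} .
\end{equation}
\end{theorem}

If all the $v_i$ are divisorial, or all are curve valuations, this is Theorem~1,
respectively Theorem~2, of \cite{RMC}, with $(1-T)^{-1}$ read as $\Sym(T)$.

\begin{example}
The ordinary inverse of $1-T$ would give a wrong answer. Take the irreducible
representation of $G=S_3$ on $\C^2$, one blow-up, and the multiplicity as the
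only valuation. There are three one-point strata, with orbits of sizes $2,3,3$,
and one stratum with $\chi=-1$ and orbits of size $6$. The ring homomorphism
$A\mapsto\sum_{x\in A}t^{w(x)}$ sends $P^G$ to the usual Poincar\'e series
$(1-t)^{-2}=1+2t+3t^2+\cdots$. It sends the right hand side of (\ref{formula})
to $(1-t)^{-2-3-3+6}$, as it should, whereas the ordinary inverses give
$$
\frac{1-6t}{(1-2t)(1-3t)^2}=1+2t-5t^2+\cdots .
$$
\end{example}

For a germ $f$ with $\nuu(f)=\nn$ finite, the {\it initial form} $\ini_\sigma f$
is its class in the vector space
$\{\nu_\sigma\ge n_\sigma\}/\{\nu_\sigma>n_\sigma\}$. For a compact $E_\sigma$ it
can be identified with the restriction of $f\circ\pi$ to $E_\sigma\cong\P^1$ as
a section of $\OO_{\cal X}(-Z)$. Thus it is a binary form, depending linearly on
$f$, whose divisor of zeros is $F|_{E_\sigma}$.

Delete from the dual tree the edges corresponding to the nodes which lie on $F$.
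Let $R(f)\subset\Gamma$ be the set of vertices which remain connected to the
root. Then $R(f)=\Gamma$ if and only if $F$ contains no node. Every node lies on
a compact component, so $R(f)$ is determined by the zeros of the binary forms
above.

\begin{statement}\label{st}
Let $\nuu(f)$ be finite.
\begin{enumerate}
\item[{\rm 1)}] If $F$ contains no node and cuts out the divisor $\sum k_x x$ on
$\DD$, then $h=\prod h_x^{k_x}$ satisfies $\nuu(h)=\nuu(f)$ and
$\ini_\sigma h=c\,\ini_\sigma f$, with one constant $c\ne0$ for all $\sigma$.
\item[{\rm 2)}] For each $\lambda\in\C^*$ there is a germ $f'$ with
$\nuu(f')=\nuu(f)$ such that $\ini_\sigma f'=\lambda\ini_\sigma f$ for
$\sigma\in R(f)$ and $\ini_\sigma f'=\ini_\sigma f$ for $\sigma\notin R(f)$.
\end{enumerate}
\end{statement}

\begin{proof}
Suppose that the strict transform $F'$ of a germ $f'$ cuts out the same divisor
as $F$ on every $E_\sigma$. By (\ref{values}), $\nuu(f')=\nuu(f)$, so the function
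$\psi=(f'/f)\circ\pi$ has the divisor $F'-F$. Its restriction to $E_\sigma$ has
neither zeros nor poles, and therefore takes a single value $c_\sigma\neq0$ on
$E_\sigma\cap\DD$, which is a projective line or a point. This means that
$\ini_\sigma f'=c_\sigma\ini_\sigma f$. If $F'=F$ near a node
$E_\sigma\cap E_\tau$, then $\psi$ is a unit there and $c_\sigma=c_\tau$. Since
$\Delta$ is connected, taking $f'=h$ gives 1).

For 2), consider each node $E_\sigma\cap E_\tau$ with $\sigma\in R(f)$,
$\tau\notin R(f)$. Choose coordinates there with $E_\sigma=\{w=0\}$,
$E_\tau=\{u=0\}$, and a local equation $\varphi(u,w)$ of $F$. The node lies on
$F$, so $\varphi(u,0)$ has a finite order $d\ge1$. Replace $\varphi(u,w)$ by
$\varphi(\mu u,w)$, where $\mu^d=\lambda$. Leave the germs of $F$ at all other
points of $\DD$ unchanged. The new divisor $F'$ is the strict transform of an
equation $f'$ of $\pi_*F'$, and it cuts out the same divisors as $F$. At a
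modified node, $\psi$ is a unit times $\varphi(\mu u,w)/\varphi(u,w)$. This
fraction equals $1$ on $E_\tau$ and tends to $\lambda$ along $E_\sigma$, so
$c_\sigma=\lambda c_\tau$. At all other nodes the two constants agree. As
$\Delta$ is connected, a constant multiple of $f'$ has the required initial forms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We compute the multiplicity of a transitive $(G,r)$-set $A$. If the weights of
$T_f$ are among those of $A$, then $\nuu(f)$ is bounded. Indeed, a curve
valuation $\nu_\sigma$ is a translate of some $v_i$. A divisorial one is a fixed
linear combination of the multiplicities of the strict transforms at the centres
of the blow-ups, and these are at most ${\rm mult}\,f\le v_1(f)$. Take any $N$
greater than this bound.

\smallskip
{\it The action.} For $\nn$ with all $n_\sigma<N$ put
$V_\nn=\{f:\nuu(f)\ge\nn\}/\mm^N$. The common kernel of the linear maps
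$\ini_\sigma$ on $V_\nn$ is $V_{\nn+\1}$, where $\1=(1,\dots,1)$. Choose linear
projections $\kappa:V_\nn\to V_{\nn+\1}$ and average this family over $G$, so that
it commutes with the maps $a^*:V_\nn\to V_{a\nn}$. A jet $f$ with $\nuu(f)=\nn$ is
determined by its initial forms together with $\kappa f$, and $\kappa f$ can be
changed at will without changing the initial forms. Split these coordinates into
two groups:
$$
f_1=(\ini_\sigma f)_{\sigma\in R(f)}\ne0,\qquad
f_2=\bigl((\ini_\sigma f)_{\sigma\notin R(f)},\ \kappa f\bigr).
$$
By part 2) of Statement~\ref{st}, for $\lambda\in\C^*$ there is a unique jet
$\lambda*f\in V_\nn$ with the coordinates $(\lambda f_1,f_2)$. It has the same
$\nuu$ and the same $R$ as $f$, so we obtain an action of $\C^*$. The action
commutes with scalars, and it commutes with $G$ because the root is
$G$-invariant. Hence $T_{\lambda*f}\cong T_f$, and $\C^*$ acts on $U_A$.

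On the constructible part of $U_A$ where $\nuu$ and $R$ are given and $f_2\ne0$,
consider the map $f\mapsto([f_1],[f_2])$ to a product of two projective spaces.
Its non-empty fibres are orbits isomorphic to $\C^*$, so this part has Euler
characteristic zero. What remains is the set $\Phi_A\subset U_A$ of fixed points,
given by $f_2=0$: the strict transform contains no node, and $\kappa f=0$. Thus
$\chi(U_A)=\chi(\Phi_A)$. All $G$-orbits in $U_A$ have the same size, so
$$
\chi(U_A/G)=\chi(\Phi_A/G).
$$

{\it The fixed points.} To $f\in\Phi_A$ assign the finite set
$B=p(F\cap\DD)\subset\oD/G$. This map is $G$-invariant, and it is constructible
because $F\cap\DD$ is the set of zeros of the binary forms $\ini_\sigma f$. Fix a
finite set $B$ with $b_\Xi$ points in each stratum $\Xi$. Choose one germ $h_x$
over each point of $B$ and translate it, so that $G$ permutes the lines $\C h_x$,
$x\in p^{-1}(B)$. Consider the monomials $h=\prod h_x^{k_x}$ having at least one
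factor over each point of $B$. By the definition of products and symmetric
powers, the lines spanned by them form the $(G,r)$-set
\begin{equation}\label{fibre}
\prod_\Xi\bigl(T_\Xi+S^2T_\Xi+\cdots\bigr)^{b_\Xi}
=\prod_\Xi\bigl(\Sym(T_\Xi)-1\bigr)^{b_\Xi}.
\end{equation}
For the monomials with the weights of $T_h$ among those of $A$, pass to the jet
$h-\kappa h$. This operation commutes with $G$ and with scalars and preserves the
initial forms. It is injective on lines, since the initial forms determine
$\sum k_x x$, and so it preserves $T_h$. By part 1) of Statement~\ref{st}, every
point of $\Phi_A$ over $B$ is obtained in this way. Therefore the number of points
of $\Phi_A/G$ over $B$ is the multiplicity of $A$ in (\ref{fibre}).

The space of $b$-point subsets of $\Xi$ has Euler characteristic
$\binom{\chi(\Xi)}{b}$: choose the points one after another and divide by $b!$.
By the Fubini formula, $\chi(\Phi_A/G)$ is the multiplicity of $A$ in
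$$
\prod_\Xi\ \sum_{b\ge0}\binom{\chi(\Xi)}{b}\bigl(\Sym(T_\Xi)-1\bigr)^b
=\prod_\Xi\Sym(T_\Xi)^{\chi(\Xi)} ,
$$
which proves (\ref{formula}).
\end{proof}

\begin{remark}
Replacing the weights $\ww(x)$ by $\sum_{a\in G}\ww(ax)$ commutes with sums,
products and symmetric powers. Applied to (\ref{formula}), this gives
\cite[Theorem~1]{zeta}, the formula for the Poincar\'e series with coefficients
in the modified Burnside ring.
\end{remark}

\end{document}
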